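# Power-saving asymptotics for Conway's subprime closure

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $s(m)=m$ if $m$ is $1$ or prime, and otherwise let $s(m)$ be $m$ divided by its least prime factor. Put
$$C_0=\{1\},\qquad C_{n+1}=C_n\cup\{s(y+y'):y,y'\in C_n\},\qquad \varphi=\tfrac{1+\sqrt5}2 .$$
Let $M_n=\max C_n$. Let $Q_n$ be the largest prime such that all primes up to $Q_n$ lie in $C_n$. Let $K_n$ be the largest integer with $\{1,\dots,K_n\}\subseteq C_n$.

Caragiu, Vicol and Zaki [CVZ] proved that $\bigcup C_n=\mathbb N$ and conjectured that $|C_{n+1}|/|C_n|\to\varphi$. Popescu [P] proved this by showing that, for some $c>0$,
$$M_n\sim Q_n\sim c\varphi^n,\qquad |C_n|\sim c\varphi^{n-1}.\tag{1}$$
He also proved that
$$M_{n+1}\le M_n+M_{n-1},\qquad\text{and every element of $C_n$ above $M_{n-1}$ is prime.}\tag{2}$$
To my knowledge (1) is the best previous result. It has no error terms and gives no lower bound for $K_n$. We use (1) and (2) to prove the following.

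**Theorem 1.** There are absolute constants $\theta<11/20$ and $\kappa<1$ such that, unconditionally:

**(a)** $M_n=c\varphi^n+O(\varphi^{\theta n})$ and $Q_n=c\varphi^n+O(\varphi^{\theta n})$.

**(b)** $K_n\ge \frac12M_n-O(\varphi^{\theta n})$.

**(c)** $C_n$ differs in $O(\varphi^{\kappa n})$ elements from $\{m\in\mathbb N: m\le c\varphi^{n-1}\}\cup\{\text{primes}\le c\varphi^n\}$. Hence
$$|C_n|=c\varphi^{n-1}+\pi(c\varphi^n)-\pi(c\varphi^{n-1})+O(\varphi^{\kappa n}).$$

**(d)** The ratio $|C_{n+1}|/|C_n|$ is eventually strictly increasing. It has a complete asymptotic expansion in powers of $1/n$, beginning
$$\frac{|C_{n+1}|}{|C_n|}=\varphi-\frac1{n^2\log\varphi}+O(n^{-3}).$$

Moreover, any $\kappa>19/24$ is admissible if

> **(Z)** for some $\Theta<1$, no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\Theta$.

Under GRH, any $\theta>1/2$ and $\kappa>1/2$ are admissible.

Statement (Z) with $\Theta=7/8$ is a 2026 theorem of OpenAI (see [PP, Theorem B]). With it, (c) holds with $\kappa=19/24+\varepsilon$. No other result here depends on it. The implied constants are ineffective.

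The proof of (a) also gives a result about primes alone.

**Corollary 2.** There is $\theta<11/20$ such that every large odd $N$ is a sum of three primes, each within $N^\theta$ of $N/3$.

The best earlier range I know is $\theta>11/20$, due to Matomäki, Maynard and Shao [MMS]. They remarked that a slight improvement might be possible.

**Method and credit.** In §2 we find a recursion for $M_n-Q_n$ whose growth rate is below $\varphi^{1/2}$. It needs a *binary* Goldbach theorem in short intervals that survives the removal of a few primes. We prove one in §§3–5. We follow [MMS] in combining Green's transference method [Gr] with Dirichlet polynomials. In place of their majorant we use a truncated Möbius sum, a type of weight that appears in [FM], together with the Guth–Maynard theorem [GM]. Section 6 adapts the method of Montgomery and Vaughan [MV].

**Notation.** Throughout, $x\to\infty$, $L=\log x$ and $e(t)=e^{2\pi it}$. Euler's function is $\phi$, the divisor function is $\sigma_0$, and $\mathbb P$ is the set of primes. A bound containing $L^{-A}$ holds for every fixed $A$. A set of integers is *sifted* if it misses a residue class modulo every odd prime $p\le x^{1/8}$.

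## 2. Reduction to two Goldbach statements

**Proposition 3.** There is $\theta\in(1/2,11/20)$ with the following property. Let $H\asymp x^\theta$ and $I=(x,x+H]$. Then $I$ contains $\gg H/L$ primes. Suppose that $\mathcal A\subseteq I\cap\mathbb P$ omits only $o(H/L)$ of them, and that $\mathcal S\subseteq[x+H/4,x+3H/4]$ is sifted. Then $2m\in\mathcal A+\mathcal A$ for all but $o(H/L)$ elements $m\in\mathcal S$.

**Proposition 4.** There is $\kappa<1$ such that, for all but $O(x^\kappa)$ integers $m\in[3x/4,x]$, the number $2m$ is a sum of two primes not exceeding $x$. Under (Z), any $\kappa>19/24$ is admissible.

Corollary 2 follows by centring $I$ at $N/3$ and taking $\mathcal S=\{(N-p)/2:p\in I\cap\mathbb P\}$.

We now prove Theorem 1. We repeatedly use that $2m\in C_j+C_j$ implies $m\in C_{j+1}$.

**Proof of (a).** *Step 1.* Suppose that $H\asymp\varphi^{\theta n}$, $y\sim c\varphi^n$ and $y+2H\le M_{n-1}+Q_{n-2}$. We claim that $C_n$ contains all but $o(H/n)$ primes of $[y-H,y+H]$.

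Put $y'=y-M_{n-1}\sim c\varphi^{n-2}$. All primes of $(y'-2H,y'+2H]$ lie in $C_{n-2}$. Apply Proposition 3 to the sifted set $\{p-M_{n-1}:|p-y|\le H\}$. With $o(H/n)$ exceptions we get $p-M_{n-1}\in C_{n-1}$, and hence $p\in C_n$.

*Step 2.* From now on let $H=\varphi^{\theta n}$. Let $r$ be the first prime missing from $C_{n+1}$, so that $Q_{n+1}<r\le Q_{n+1}+H$. Put
$$y_1=M_{n-1}+Q_{n-2}-2H\sim c\varphi^n,\qquad y_2=r-y_1\sim c\varphi^{n-1}.$$
Suppose that $y_2+4H\le M_{n-2}+Q_{n-3}$. By Step 1, $C_{n-1}$ contains all but $o(H/n)$ primes of $[y_2-2H,y_2+2H]$. Also by Step 1, the sifted set
$$\{r-p:\ p\in C_n\cap\mathbb P,\ |p-y_1|\le H\}$$
has $\gg H/n$ elements. By Proposition 3, one of them lies in $C_n$. Then $r\in C_{n+1}$, a contradiction. So for large $n$,
$$Q_{n+1}\ge M_{n-1}+M_{n-2}+Q_{n-2}+Q_{n-3}-7H.$$

*Step 3.* Put $D_n=M_n-Q_n\ge0$ and $\Delta_n=M_n+M_{n-1}-M_{n+1}\ge0$. By (2), $M_{n+1}+\Delta_n\le M_{n-1}+2M_{n-2}+M_{n-3}$. Subtracting the result of Step 2 gives
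$$D_{n+1}+\Delta_n\le D_{n-2}+D_{n-3}+7\varphi^{\theta n}.$$
Since $\varphi^{-3\theta}+\varphi^{-4\theta}<\varphi^{-3/2}+\varphi^{-2}<0.87$, induction gives $D_n\ll\varphi^{\theta n}$. Hence also $\Delta_n\ll\varphi^{\theta n}$.

Put $\epsilon_n=M_n-c\varphi^n$ and $z_n=\epsilon_n+\epsilon_{n-1}/\varphi$. Then $z_{n+1}=\varphi z_n-\Delta_n$, and $z_n=o(\varphi^n)$ by (1). Therefore
$$z_n=\sum_{j\ge n}\varphi^{n-1-j}\Delta_j\ll\varphi^{\theta n}.$$
Iterating $\epsilon_n=z_n-\epsilon_{n-1}/\varphi$ proves (a).

**Proof of (b).** Let $M_n/4\le m\le\frac12(Q_{n-1}+Q_{n-2}-3H)$. Write $2m=y_1+y_2$ with $y_1\le Q_{n-1}-H$, $y_2\le Q_{n-2}-2H$ and $y_1,y_2\asymp\varphi^n$. By Proposition 3, some prime $p$ with $|p-y_1|\le H$ has $2m-p\in C_{n-1}$. Since $p\in C_{n-1}$, we get $m\in C_n$.

For large $n$ these ranges of $m$ overlap, because $\varphi<2$. The finitely many smaller integers are covered by $\bigcup C_n=\mathbb N$. Now apply (a).

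**Proof of (c).** Apply Proposition 4 with $x=Q_{n-1}$. The integers below $3x/4$ are covered by (b), since $\varphi/2>3/4$. Thus $C_n$ misses $O(\varphi^{\kappa n})$ integers up to $Q_{n-1}$, and it contains all primes up to $Q_n$. We may assume $\kappa\ge\theta$. Then (2) and (a) give (c).

**Proof of (d).** Put $G_n=\int_1^\varphi dt/\log(c\varphi^{n-1}t)$. By (c) and the prime number theorem,
$$\frac{|C_{n+1}|}{|C_n|}=\varphi\,\frac{1+G_{n+1}}{1+G_n}+O_A(n^{-A}).$$
For large $n$ the main term is a convergent power series in $1/n$. We have $G_{n+1}-G_n=-(\varphi-1)/(n^2\log\varphi)+O(n^{-3})$ and $\varphi(\varphi-1)=1$, which gives the expansion. Consecutive ratios differ by $(2+o(1))/(n^3\log\varphi)>0$. ∎

**Remark.** Any increase of the constant $\frac12$ in (b) would prove Goldbach's conjecture throughout infinitely many intervals $[X,(1+\delta)X]$. Indeed, suppose $m\in C_n$ is composite and $2m>M_{n-1}+M_{n-2}$. By (2), $m\notin C_{n-1}$, so $m=s(y+y')$ with $y,y'\in C_{n-1}$ and $y+y'\ge2m$. Both $y$ and $y'$ exceed $M_{n-2}$, so they are odd primes and $2m=y+y'$.

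## 3. Transference

The following is proved in §§4–5.

**Proposition 5.** There are $\theta\in(1/2,11/20)$ and constants $u>2v\ge0$ with the following property. For $H\asymp x^\theta$ there are real functions $U$ and $E\ge0$ on $I=(x,x+H]$ with $1_{\mathbb P}\ge U-E$, satisfying (3) and (4) below.

Fix an integer $z\ge2$, and put $W=\prod_{p\le z}p$ and $\nu=\phi(W)L/W$. Uniformly for intervals $J\subseteq I$, real $\alpha$ and $(j,W)=1$,
$$\Big|\sum_{n\in J,\ n\equiv j\,(W)}(\nu U(n)-u)e(\alpha n)\Big|\le\Big(\frac uz+o(1)\Big)\frac HW,\tag{3}$$
$$\sum_{n\in J,\ n\equiv j\,(W)}\nu E(n)\le\frac{v|J|+o(H)}W.\tag{4}$$

Put $N=\lfloor H/W\rfloor$, identify $\mathbb Z/2N\mathbb Z$ with $[0,2N)$, and write $\hat f(\xi)=\frac1{2N}\sum_nf(n)e(-n\xi/2N)$. The next lemma is a known type of restriction estimate (see [RR], [GT]).

**Lemma 6.** Suppose $\mathcal Z\subseteq[0,2N)$ misses a class modulo each prime $p\le x^{1/8}$ not dividing $W$. Then $f=\nu1_{\mathcal Z}$ satisfies $\sum_\xi|\hat f(\xi)|^{5/2}\ll1$ for large $x$, with an absolute constant.

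*Proof.* Let $S(\alpha)=\sum_{n\in\mathcal Z}e(n\alpha)$, and take $R$ distinct points $\alpha_r\in\frac1{2N}\mathbb Z/\mathbb Z$. Each nonzero difference of two of them is at distance less than $1/(2N)$ from at most one fraction with denominator at most $x^{1/4}$. That denominator exceeds $1$. Choose a prime factor of each such denominator, and let $D$ be the product of the chosen primes. Then $D/\phi(D)\ll\log2R$.

The points $\alpha_r+l/q$ with $q\le x^{1/8}$ and $(q,lDW)=1$ are $1/(2N)$-spaced. For these $q$, Montgomery's inequality [IK, Ch. 7] gives
$$\sum_{(l,q)=1}|S(\alpha+l/q)|^2\ge|S(\alpha)|^2\mu^2(q)/\phi(q).$$
The weights $\mu^2(q)/\phi(q)$ have sum at least $\phi(DW)L/(8DW)$. So the large sieve yields
$$\sum_r|S(\alpha_r)|^2\ll N|\mathcal Z|\nu^{-1}\log2R.$$
Taking the single point $0$ gives $|\mathcal Z|\ll N/\nu$. Hence the $R$-th largest value of $|\hat f|$ is $\ll(R^{-1}\log2R)^{1/2}$. ∎

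**Proof of Proposition 3.** The prime count follows from (3) and (4) with $z=2$ and $\alpha=0$.

For the second claim, suppose that along a sequence of $x$ at least $\delta H/L$ elements of $\mathcal S$ fail. We take $\varepsilon$ small in terms of $\delta,u,v$, and then $z$ large in terms of $\varepsilon$.

The set $\mathcal S$ meets at most $2\phi(W)$ classes modulo $W$. So one class $m_0$ contains a set $\mathcal S'$ of at least $\delta H/(2\phi(W)L)$ failing elements. Choose $j_1,j_2\in(x,x+W]$ coprime to $W$ with $j_1+j_2\equiv2m_0\pmod W$.

For $i=1,2$ let $f_i(n)=\nu1_{\mathcal A}(j_i+Wn)$ on $[0,N)$, and $0$ elsewhere. Let $f_3(n)=\nu1_{\mathcal S'}((j_1+j_2+Wn)/2)$. Then $f_3$ is supported in $[N/2-2,3N/2+2]$ and $\sum f_3\ge\delta N/2$. Lemma 6 applies to all three functions, and by assumption
$$\Lambda(f_1,f_2):=\frac1{(2N)^2}\sum_{n_1,n_2}f_1(n_1)f_2(n_2)f_3(n_1+n_2)=\sum_\xi\hat f_1\hat f_2\overline{\hat f_3}=0.$$

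Put $\Gamma=\{\xi:|\hat f_1(\xi)|\ge\varepsilon\}\cup\{1\}$ and $\mathcal R=\{r:\|r\xi/2N\|\le\varepsilon\text{ for all }\xi\in\Gamma\}$. Then $|\Gamma|\ll\varepsilon^{-5/2}$, so $|\mathcal R|\gg_\varepsilon N$ by the pigeonhole principle. Let $f^\flat(n)$ be the average of $f(n+r-r')$ over $r,r'\in\mathcal R$. Then $\widehat{f^\flat}=\beta\hat f$, where
$$0\le\beta\le1,\qquad\sum_\xi\beta(\xi)=2N/|\mathcal R|\ll_\varepsilon1,\qquad\beta=1+O(\varepsilon)\text{ on }\Gamma.$$
By Hölder's inequality and Lemma 6,
$$\Lambda(f_1^\flat,f_2^\flat)=\sum_\xi(\beta^2-1)\hat f_1\hat f_2\overline{\hat f_3}\ll\varepsilon^{1/2}\sum_\xi|\hat f_1|^{1/2}|\hat f_2||\hat f_3|\ll\varepsilon^{1/2}.\tag{5}$$

On $[0,N)$ define $U_i(n)=\nu U(j_i+Wn)$ and $E_i(n)=\nu(E+1_{\mathbb P\setminus\mathcal A})(j_i+Wn)$, and extend them by zero. By (3) and Fourier inversion, $U_i^\flat=u+O_\varepsilon(1/z)$ on $J_0=[4\varepsilon N,N-4\varepsilon N)$. Put $u'=u-\varepsilon$. On $J_0$ we then have $f_i^\flat\ge\max(0,u'-E_i^\flat)$, and therefore
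$$f_1^\flat(n_1)f_2^\flat(n_2)\ge u'\big(u'-E_1^\flat(n_1)-E_2^\flat(n_2)\big).$$

For each $n$ in the support of $f_3$, the $n_1$ with $n_1,n-n_1\in J_0$ form an interval of length at least $N/3$. Summing over it and using (4) gives at least $u'(u'-2v-o(1))N/3$. Thus $\Lambda(f_1^\flat,f_2^\flat)\gg\delta$, which contradicts (5). ∎

## 4. A Dirichlet polynomial estimate

For a point $(w,b)$ write $a=1-w-b$. Let $\mathcal D$ be the triangle $0\le w\le b\le a\le\frac12$. Define subsets of $\mathcal D$ by
$$\mathcal B_1=\{a\le\tfrac9{20}\},\qquad\mathcal B_2=\{b\le\tfrac9{32}\},\qquad\mathcal B_3=\{\tfrac9{32}\le b\le\tfrac9{26},\ 8b+10w\le\tfrac92\},$$
and put $\mathcal B=\mathcal B_1\cup\mathcal B_2\cup\mathcal B_3\cup\{(\frac18,\frac38)\}$.

A *polynomial of length $N$* is a sum $\sum_{n\asymp N}c_nn^{-1-it}$ with $|c_n|\le1$. Suppose it has modulus at least $V$ at $R$ one-spaced points in an interval of length $T$, where $N,T\le x^{O(1)}$. Then
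$$R\ll L^{O(1)}V^{-2}(1+T/N),\tag{6}$$
$$R\ll L^{O(1)}(V^{-2}+TN^{-2}V^{-6}),\tag{7}$$
$$R\ll x^{o(1)}(V^{-2}+N^{-2/5}V^{-4}+TN^{-8/5}V^{-4}).\tag{8}$$
These are the mean value theorem, Huxley's bound (both in [IK, Ch. 9]), and [GM, Theorem 1.1]. With a loss $x^{o(1)}$, they also apply to fixed powers of a polynomial.

**Lemma 7.** Let $\mathcal K$ be a compact subset of $(\mathcal D\setminus\mathcal B)\cup(\mathcal B_1\cap\{w\le\frac15\})$. There is $\tau>9/20$ such that the following holds uniformly for $(w,b)$ near $\mathcal K$.

Let $F_1,F_2,F_3$ have lengths $x^a,x^b,x^w$. Let $\mathcal T$ be a measurable subset of an interval of length $2x^\tau$, and suppose $F_3\ll L^{-A}$ on $\mathcal T$ for every $A$. Then $\int_{\mathcal T}|F_1F_2F_3|\,dt\ll L^{-A}$ for every $A$.

*Proof.* We take $\tau<0.455$, and may assume $b>0.28$. If $w\le1/25$ then $a,b>\tau$, and Cauchy–Schwarz with the mean value theorem suffices. So let $w>1/25$.

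By dyadic decomposition, it suffices to show $RV_1V_2V_3\ll L^{-A}$ whenever $|F_i|\asymp V_i\ge1/x$ at $R$ one-spaced points of $\mathcal T$. Write $R=x^r$ and $V_i=x^{-s_i}$. Then $s_i\ge-o(1)$, and we may assume $r\ge s_1+s_2+s_3-o(1)$.

Suppose first that $s_3\le10^{-3}$. Applying (6) to $F_3^{12}$ gives $r\le0.024+o(1)$, so $s_1,s_2\le0.025$. Then (7) gives $R\ll L^{O(1)}V_i^{-2}$ for $i=1,2$. Hence $RV_1V_2V_3\ll L^{O(1)}V_3$, as required.

Now let $s_3\ge10^{-3}$. Put $\ell_1=a$, $\ell_2=b$, $g(\ell)=\min(\frac25\ell,\frac85\ell-\tau)$ and $t^+=\max(t,0)$. By (6) and (8), the following hold up to $o(1)$:
$$r\le2s_i+(\tau-\ell_i)^+,\qquad r\le\max(2s_i,\,4s_i-g(\ell_i))\qquad(i=1,2),$$
$$r\le2ks_3+(\tau-kw)^+\quad(2\le k\le12),\qquad r\le\max(4s_3,\,8s_3-g(2w)).$$
By compactness, it suffices to show that these inequalities, with $r\ge s_1+s_2+s_3$ and $s_3>0$, have no exact solution when $\tau=0.45$ and $(w,b)\in\mathcal K$.

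Put $\delta_i=r/2-s_i$, so that $\delta_1+\delta_2\ge s_3>0$. Whenever $\delta_i>0$, the first line gives
$$2\delta_i\le\tau-\ell_i,\qquad r\ge g(\ell_i)+4\delta_i.$$

*Case 1: both $\delta_i$ are positive.* Then $a<0.45$, so $0.1\le w\le0.2$ by the hypothesis on $\mathcal K$. Also $2s_3\le w-0.1$. Since $g$ is concave and increasing and $a+b\ge0.8$,
$$r-2s_3\ge\tfrac12(g(a)+g(b))\ge\tfrac12(g(0.45)+g(0.35))=0.145.$$
But the last inequality of the system gives
$$r-2s_3\le\max(w-0.1,\ 2.2w-0.3,\ 0.15-0.2w)\le0.14,$$
a contradiction.

*Case 2: exactly one $\delta_i$ is positive.* Then $2s_3\le\tau-b$ and $r\ge g(b)+4s_3$. Hence $w>0.05$, and
$$g(b)\le(k-2)(\tau-b)+(\tau-kw)^+\qquad(2\le k\le12).\tag{9}$$

Suppose $w\le0.15$. Inequality (9) persists when $b$ is lowered to $\frac12-w$, and its left side becomes $\min(0.2-0.4w,\ 0.35-1.6w)$. In each row below the right side is strictly smaller.

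| Range of $w$ | $k$ | Upper bound for the right side |
|---|---|---|
| $(1/20,1/12]$ | $\lceil\tau/w\rceil$ | $(0.45-w)(1-0.05/w)\le0.18-0.4w$ |
| $[1/12,1/10]$ | $5$ | $0.15$ |
| $[1/10,1/8)$ | $4$ | $0.15$ |
| $(1/8,3/20]$ | $3$ | $0.4-2w$ |

At $w=1/8$, the choice $k=4$ forces $b=3/8$, which is excluded.

Suppose $w\ge0.15$. Then $k=3$ gives $b\le9/26$. Next, $k=2$ gives $1.6b-0.45\le(0.45-2w)^+$. So $(w,b)\in\mathcal B_2\cup\mathcal B_3$. This set is disjoint from $\mathcal K$, because $b\ge0.35$ on $\mathcal B_1\cap\{w\le\frac15\}$. ∎

## 5. Proof of Proposition 5

We first fix a small $\eta>0$. It determines a compact set $\mathcal K$ below, and hence $\tau$ by Lemma 7. We then take $\theta<11/20$ sufficiently close to $11/20$. In particular $\theta>\max(1-\tau,0.5495)$.

### 5.1 The decomposition

Put $\omega=\exp(L^{9/10})$, $Y=x\exp(-L^{1/5})$ and $I^*=(x,x+Y]$. A *cell* is an interval $[(1+L^{-10})^k,(1+L^{-10})^{k+1})$ with $k$ an integer. Call $n\in I^*$ *irregular* if it is divisible by one of the following:

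- an integer in $(x^{0.01},x^{0.02}]$ whose prime factors are all below $\omega$;
- an integer in $[\sqrt x,(x+Y)/\sqrt x]$;
- the square of a prime $p\ge\omega$;
- a product of two primes of $[\omega,2x^{0.27}]$ lying in the same cell.

Counting multiples, with Rankin's bound in the first case, shows that irregular integers have proportion $O(L^{-9})$ in both $I$ and $I^*$. On both intervals the mean of $\sigma_0^2$ is $O(L^3)$ [Sh]. So for any function bounded by $\sigma_0$, irregular integers contribute $O(L^{-3})$ to the mean. This is negligible below.

Define
$$h(n)=\sum_{kd\mid n}\mu(k)\mu(d),$$
where $k\le x^{0.01}$ has only prime factors below $\omega$, and $d<\sqrt x$ has none.

A *triple* for a composite $n$ is a factorization $n=pdd'$ in which $p\ge\omega$ is the least prime factor of $n$ and $d,d'<\sqrt x$. For regular $n$ we claim that
$$h(n)=1_{\mathbb P}(n)+\sum_{\text{triples}}\mu(d).\tag{10}$$
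The sum over $k$ is complete, so $h(n)=0$ if $n$ has a prime factor below $\omega$. Otherwise $n$ is squarefree. Pairing $d$ with $pd$ leaves the divisors $d\mid n/p$ with $d<\sqrt x\le pd$. By regularity, $pd\ge\sqrt x$ is equivalent to $d'<\sqrt x$. This proves (10).

In a triple we have $d,d'>1$, since $n>x$. Let $x^w$ and $x^b$ be the left endpoints of the cells of $p$ and $\min(d,d')$. Then $(w,b)$ is within $O(1/L)$ of $\mathcal D$. Call the triple *bad* if $(w,b)$ is within $\eta$ of $\mathcal B$, and *good* otherwise.

Put $U=E=0$ on irregular integers. On regular integers put
$$U(n)=h(n)-\sum_{\text{good}}\mu(d),\qquad E(n)=\#\{\text{bad triples with }\mu(d)=\mu(d')=1\}.$$
By (10) and the symmetry between $d$ and $d'$, regular $n$ satisfy
$$U(n)=1_{\mathbb P}(n)+E(n)-\#\{\text{bad triples with }\mu(d)=\mu(d')=-1\}.\tag{11}$$
Thus $1_{\mathbb P}\ge U-E$ everywhere.

Triples counted by $E$ have $b\ge2w-o(1)$. Write $E=E'+E''$, where $E'$ counts those with $w+b\ge0.53$. Let $\mathcal K$ consist of the points of $\mathcal D$ at distance at least $\eta/2$ from $\mathcal B$, together with $\mathcal D\cap\{b\ge2w,\ w+b\ge0.53\}$. On the latter set $w\le1/5$ and $b>0.35$, so Lemma 7 applies to $\mathcal K$.

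Good triples, and triples counted by $E'$, have $w<0.27$. For these and regular $n$, the condition that $p$ is the least prime factor says that $dd'$ has no prime factor in or below the cell of $p$. So, apart from irregular $n$, both the good sum and $E'$ are sums of $O(L^{33})$ *blocks*
$$F(n)=\sum_{pdd'=n}c(d)c'(d'),\qquad|c|,|c'|\le1.$$
In a block each variable lies in a fixed cell, $p\ge\omega$ is prime, and $dd'$ has no prime factor in or below the cell of $p$. Put $\bar F=Y^{-1}\sum_{n\in I^*}F(n)$.

### 5.2 Exponential sums

**The function $h$.** Uniformly in $\alpha$ and $J\subseteq I$,
$$\sum_{n\in J}h(n)e(\alpha n)\ll HL^{-2}.\tag{12}$$

To prove this, write $h(n)=\sum_{m\mid n}\gamma_m$, where $|\gamma_m|\le1$ and $m\le x^{0.51}$. Write $\alpha=l/q+\lambda$ with $(l,q)=1$, $q\le x^{0.53}$ and $|\lambda|\le1/(qx^{0.53})$.

For $q\nmid m$ we have $\|m\alpha\|\ge\frac12\|ml/q\|$, so these $m$ contribute $O(x^{0.53}L)$. The others contribute
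$$\Big(\sum_{q\mid m}\frac{\gamma_m}m\Big)\int_Je(\lambda y)\,dy+O(x^{0.51}).$$
The bracket is $O(L/q)$, which suffices if $q>L^3$.

If $q\le L^3$, then $q\mid kd$ means $q\mid k$, so the bracket is $\ll L|\sum_d\mu(d)/d|$. The last sum equals
$$\sum_{t}\frac1t\sum_{m<\sqrt x/t}\frac{\mu(m)}m,$$
where $t$ has only prime factors below $\omega$. This is $O(L^{-A})$, by the prime number theorem for $t\le x^{0.01}$ and Rankin's bound for larger $t$. This proves (12). The same argument shows that $h$ has mean $O(L^{-2})$ on $I^*$.

**Bilinear sums.** Suppose $MK\asymp x$, $M,K\ll H\le x$, $(l,q)=1$ and $|\alpha-l/q|\le q^{-2}$. For coefficients bounded by $L\sigma_0$, Cauchy–Schwarz in $m$ gives
$$\begin{aligned}\Big|\sum_{\substack{m\asymp M,\ k\asymp K\\mk\in J}}\xi_m\zeta_ke(\alpha mk)\Big|^2&\ll xL^{O(1)}\sum_{|i|\ll H/M}\min\Big(\frac HK,\frac1{\|i\alpha\|}\Big)\\&\ll L^{O(1)}\Big(\frac{H^2}q+H(M+K)+xq\Big).\end{aligned}\tag{13}$$

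**Blocks on major arcs.** Fix $B$. For $m\le L^B$ and $|\lambda|\le xL^B/H^2$, every block satisfies
$$\sum_{n\in J,\ n\equiv j\,(m)}F(n)e(\lambda n)=\frac{1_{(j,m)=1}}{\phi(m)}\bar F\int_Je(\lambda y)\,dy+O(HL^{-A}).\tag{14}$$

To prove this, cut $J$ into pieces of length at most $HL^{-B'}$, with $B'$ large. On a piece starting at $y_0$, the function $e(\lambda y)$ equals a constant times $y^{it_0}$ up to $O(L^{B-2B'})$, where $t_0=2\pi\lambda y_0$. The support of $F$ is coprime to $m$. So it suffices to show, for $\chi$ modulo $m$ and $|t_0|\le x$, that
$$\sum_{n\in J}F(n)\chi(n)n^{it_0}=1_{\chi=\chi_0}\bar F\int_Jy^{it_0}dy+O(HL^{-A}).$$

Put $\mathcal F_\chi(t)=\sum_nF(n)\chi(n)n^{-1-it}$, a product of three polynomials. By Perron's formula, the left side is
$$\frac1{2\pi}\int_{|t+t_0|\le x^\tau}\mathcal F_\chi(t)\int_Jy^{i(t+t_0)}dy\,dt+O(x^{1-\tau+o(1)}).$$
Let $T_1=\exp(L^{1/10})$. Since $p\ge\omega$, the Vinogradov–Korobov zero-free region and Siegel's theorem show that the polynomial in $p$ is $O(L^{-A})$, unless $\chi=\chi_0$ and $|t|\le T_1$. By Lemma 7, only this last range matters.

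If $|t_0|>x^\tau/2$, both this range and the claimed main term contribute $O(x^{1-\tau+o(1)})$. Otherwise this range contributes
$$\mathfrak a\int_Jy^{it_0}dy+O(T_1^2H^2/x),\qquad\mathfrak a=\frac1{2\pi}\int_{|t|\le T_1}\mathcal F_{\chi_0}(t)x^{it}dt.$$
The same calculation with $J=I^*$ and $t_0=0$ gives $\bar F=\mathfrak a+O(L^{-A})$. This proves (14).

### 5.3 Proof of (3)

In §5.4 we see that $U$ has mean $(u+o(1))/L$ on $I^*$ for a constant $u>0$. Hence $-\sum\bar F=(u+o(1))/L$, summed over good blocks.

Fix a large $B$, put $Q=H^2/(xL^B)$, and write $\alpha=l/q+\lambda$ with $(l,q)=1$, $q\le Q$ and $|\lambda|\le1/(qQ)$. Summing a geometric series gives
$$\sum_{n\in J,\ n\equiv j\,(W)}e(\alpha n)=\frac{1_{q\mid W}\,e(lj/q)}W\int_Je(\lambda y)\,dy+O(Q).$$

Suppose $q>L^B$. On good blocks, $a$ exceeds $9/20$ by a fixed amount depending on $\eta$. So by our choice of $\theta$, both $x^a$ and $x^{1-a}$ are smaller than $H$ by a power of $x$. Detect the congruence by characters modulo $W$ and apply (13). With (12), this bounds the sum of $U(n)e(\alpha n)$ by $o(H/L)$, and (3) follows.

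Suppose $q\le L^B$. By (12), and (14) with $m=[q,W]$,
$$\sum_{n\in J,\ n\equiv j\,(W)}\nu U(n)e(\alpha n)=\frac{u\sigma}W\int_Je(\lambda y)\,dy+o(H).$$
Here $\sigma$ is the average of $e(lt/q)$ over reduced classes $t$ modulo $m$ with $t\equiv j\pmod W$. If $q\mid W$, then $\sigma=e(lj/q)$. If $q$ is not squarefree, then $\sigma=0$. Otherwise $|\sigma|=1/\phi(q/(q,W))\le1/z$. This proves (3).

### 5.4 Proof of (4) and of $u>2v$

Put $\Phi_1=1$. For $k\ge2$, put $\Phi_k(t)=\int_k^t\Phi_{k-1}(y-1)\,dy/(y-1)$ when $t\ge k$, and $0$ otherwise. By the prime number theorem, products of $k$ primes exceeding $X^{1/t}$ have density $(\Phi_k(t)+o(1))/\log X$ near $X$. On their supports,
$$\Phi_2(t)=\log(t-1),\qquad\Phi_3(t)\le(t-3)^2/4,\qquad\Phi_4(t)\le(t-4)^3/36.$$
On $\mathcal B$ we have $a/w\le9/2$, so only $k\le4$ occurs. Put $d\mathfrak m=2\,dw\,db/(wab)$ and
$$G^+=\prod_{\ell=a,b}(\Phi_2+\Phi_4)(\ell/w),\qquad G^-=\prod_{\ell=a,b}(1+\Phi_3)(\ell/w).$$

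Summing (11) over $I^*$ with the prime number theorem shows that $U$ has mean $(u+o(1))/L$, where
$$u=1+\int_{\mathcal B}(G^+-G^-)\,d\mathfrak m+O(\eta).$$
Likewise $E'$ has mean $(v'+o(1))/L$ on $I^*$, where $v'=\int_{\mathcal B_1}G^+d\mathfrak m+O(\eta)$. By (14), $E'$ satisfies (4) with constant $v'$.

Triples counted by $E''$ lie within $O(\eta)$ of $(\frac18,\frac38)$ or of the triangle $Z$ with vertices
$$(\tfrac16,\tfrac13),\qquad(\tfrac2{13},\tfrac9{26}),\qquad(\tfrac9{52},\tfrac9{26}).$$
Thus $w+b\le27/52+O(\eta)<\theta-0.03$, and the smaller of $d,d'$ is a product of two primes. We may assume $|J|\ge H/L$. Fix $p$ and the smaller factor, say $d'$. Selberg's upper bound sieve leaves at most
$$\frac{(2+o(1))|J|}{pd'\phi(W)\cdot0.03L}$$
choices for $d$. So $E''$ satisfies (4) with constant
$$v''=\frac4{0.03}\iint_Z\frac{\log(b/w-1)}{wb}\,dw\,db+O(\eta).$$
The integrand is at most $(b-2w)/(w^2b)\le127(b-2w)$. The area of $Z$ is $1/8112$, and $b-2w$ has mean $1/78$ on $Z$. Hence $v''<0.027$ for small $\eta$.

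Thus (4) holds with $v=v'+0.027$, and
$$u-2v\ge0.946-\mathfrak m(\mathcal B_1)-\int_{\mathcal B_1}(G^++G^--1)\,d\mathfrak m-\int_{\mathcal B_2\cup\mathcal B_3}G^-d\mathfrak m-O(\eta).$$
The function $1/(wab)$ is convex, so its mean on a triangle is at most its mean at the vertices. We bound the terms in turn.

1. $\mathcal B_1$ has vertices $(\frac1{10},\frac9{20})$, $(\frac{11}{40},\frac{11}{40})$, $(\frac13,\frac13)$ and area $49/4800$. At the vertices $1/(wab)$ is at most $49.4,\ 29.4,\ 27$. At the edge midpoints it is at most $32.7,\ 30.1,\ 27.6$. Subdividing into four triangles gives
$$\mathfrak m(\mathcal B_1)\le\frac{49}{2400}\cdot\frac{105.8+3\cdot90.4}{12}<0.642.$$

2. On $\mathcal B_1$, the function $G^++G^--1$ vanishes for $w\ge0.2$. The table gives the areas of four strips and upper bounds on each. It bounds the integral by $438/3200<0.137$.

| Range of $w$ | $6400\times$ area | $a/w$ | $G^++G^--1$ | $1/(wab)$ |
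|---|---|---|---|---|
| $[0.1,0.125]$ | 1 | 4.5 | 3.1 | 50 |
| $[0.125,0.15]$ | 3 | 3.6 | 1.11 | 42 |
| $[0.15,0.175]$ | 5 | 3 | 0.49 | 38 |
| $[0.175,0.2]$ | 7 | 18/7 | 0.21 | 34 |

3. $\mathcal B_2$ has area $1/1024$, and $G^-=1$ there. The vertex values of $1/(wab)$ are at most $32.6,\ 28.9,\ 32$. Its contribution is below $0.061$.

4. $\mathcal B_3$ has area $\frac1{10}\big((\frac5{52})^2-(\frac1{32})^2\big)<0.00083$. There $1/(wab)<37.6$ and $G^-\le65/64$. Its contribution is below $0.064$.

Therefore $u-2v\ge0.042-O(\eta)>0$ for small $\eta$. This proves Proposition 5. ∎

## 6. Proof of Proposition 4

Fix $0<\gamma<5/24$ and a small $\varepsilon>0$. In this section let $x^{1-\gamma+\varepsilon}\le H\le x/2$ and $I=(x-H,x]$. We count even $N\in[2x-H,2x-H/2]$ that are not sums of two primes of $I$. Taking $H=x/2,x/4,\dots$ covers all but $O(x^{1-\gamma+\varepsilon})$ of the required $m=N/2$.

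Put $S(\alpha)=\sum_{p\in I}(\log p)e(p\alpha)$, $P=Hx^{\gamma-1}$ and $Q=Hx^{-\gamma}$. Note that $PQ\le H$. The major arcs are $|\alpha-l/q|\le1/(qQ)$ with $q\le P$ and $(l,q)=1$.

**Minor arcs.** Here Dirichlet's theorem gives $P<q\le Q$. Apply Vaughan's identity with both parameters $x^{1/3}$. The linear sums are $\ll L^{O(1)}(H/q+x^{2/3}+q)$, and the bilinear sums satisfy (13) with $M,K\ll x^{2/3}$. Hence $|S|^2\ll Hx^{1-\gamma}L^{O(1)}$.

By Bessel's inequality, the minor arcs contribute at most $Hx^{-\varepsilon}$ in modulus to $\int_0^1S(\alpha)^2e(-N\alpha)\,d\alpha$, except for $O(x^{1-\gamma+3\varepsilon})$ values of $N$.

**Distribution of primes.** Let $\tilde\chi$, of conductor $\tilde r$ and with real zero $\beta$, be the exceptional character of level $x^{2\gamma}$ in the sense of [MV, Lemma 4.1], if it exists. In that case put $\Delta=2\gamma(1-\beta)L\ll1$; otherwise put $\Delta=1$. By Siegel's theorem, $\Delta\ge x^{-o(1)}$ and $\tilde r\to\infty$.

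For primitive $\chi$, let $m_\chi(n)$ be $1$ if $\chi$ is trivial, $-n^{\beta-1}$ if $\chi=\tilde\chi$, and $0$ otherwise. Put
$$\mathcal E=\sum_{r\le P}\ \sum_{\chi\bmod r}^{*}\frac1{rQ}\max_{J\subseteq I,\ |J|\le rQ}\Big|\sum_{p\in J}\chi(p)\log p-\sum_{n\in J}m_\chi(n)\Big|.$$
We have $P\le x^{2\gamma}$ and $Q\ge x^{1-2\gamma}$. For small $\gamma$, Gallagher's prime number theorem in the form [MV, Lemma 4.3] therefore gives
$$\mathcal E\ll\Delta\exp(-c_1/\gamma),\tag{15}$$
where $c_1>0$ and the implied constant are absolute.

Under (Z) there is no exceptional character for large $x$, and we claim that $\mathcal E=o(1)$ for every $\gamma<5/24$. Use the explicit formula up to height $x$. The remainders and prime powers contribute $O(P^2L^2(Q^{-1}+x^{-1/2}))=o(1)$. A zero $\rho$ of conductor $r$ contributes
$$\ll x^{\operatorname{Re}\rho-1}\min\big(1,\ x/(rQ|\rho|)\big).$$
By Huxley [Hu], primitive characters of conductor at most $R$ have $\ll x^{o(1)}(R^2T)^{\min(1,12(1-\sigma)/5)}$ zeros with real part at least $\sigma$ and height at most $T\ll x$. Apply this dyadically with $T=2^kx/(RQ)$, so that $R^2T\le2^kx^{2\gamma}$. The zeros contribute
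$$\ll x^{o(1)}\max_{\sigma\le\Theta}x^{(24\gamma/5-1)(1-\sigma)}=o(1).$$

**Major arcs.** Put $S_\chi(\lambda)=\sum_{p\in I}\chi(p)(\log p)e(p\lambda)$. The major arcs contribute
$$\sum_{\chi_1,\chi_2\text{ primitive}}\ \sum_{q\le P}A_q(\chi_1,\chi_2)\int_{|\lambda|\le1/(qQ)}S_{\chi_1}(\lambda)S_{\chi_2}(\lambda)e(-N\lambda)\,d\lambda.$$
Here $q$ is divisible by both conductors. With characters induced modulo $q$ and Gauss sums $\mathfrak g$,
$$A_q(\chi_1,\chi_2)=\phi(q)^{-2}\mathfrak g(\bar\chi_1)\mathfrak g(\bar\chi_2)\sum_{l\bmod q}\chi_1\chi_2(l)e(-Nl/q).$$
Let $c_k$ be Ramanujan's sum, $B_k=\mu^2(k)c_k(N)/\phi(k)^2$, and $\mathfrak S=\sum_kB_k\asymp N/\phi(N)$. By [MV, Lemma 5.5], $\sum_q|A_q(\chi_1,\chi_2)|\ll\mathfrak S$ uniformly.

Replace $S_\chi$ by $T_\chi(\lambda)=\sum_{n\in I}m_\chi(n)e(n\lambda)$. By Gallagher's lemma [MV, Lemma 4.2], the $L^2$ norms of $S_\chi-T_\chi$ on $|\lambda|\le1/(rQ)$ have sum $O(H^{1/2}\mathcal E)$. So the replacement costs $O(\mathfrak SH(\mathcal E+\mathcal E^2))$.

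Only the trivial and exceptional characters remain, and $A_q(1,1)=B_q$. Terms involving $\tilde\chi$ vanish unless $q=\tilde rk$ with $(k,\tilde r)=1$. In that case
$$A_q(\tilde\chi,\tilde\chi)=\tilde\chi(-1)\frac{\tilde r\,c_{\tilde r}(N)}{\phi(\tilde r)^2}B_k,\qquad|A_q(1,\tilde\chi)|\le1_{(N,\tilde r)=1}\frac{\tilde r}{\phi(\tilde r)^2}|B_k|.$$

If $\tilde\chi$ exists, discard the $O(x^{1-\gamma/2+\varepsilon})$ values of $N$ with $(N,\tilde r)>P^{1/2}$. Now extend the integrals to $[-\frac12,\frac12]$ and the sums to all $q$. Since $T_\chi\ll1/|\lambda|$ and $|c_k(N)|\le(k,N)$, this costs
$$\ll x^{o(1)}P^{1/2}(Q+H/P)\ll Hx^{-\varepsilon/3}.$$

There are $\asymp H$ pairs $n_1,n_2\in I$ with $n_1+n_2=N$. If $\tilde\chi$ is absent or $(N,\tilde r)=1$, the main term is therefore $\gg\mathfrak SH$; in the second case we use $\tilde r/\phi(\tilde r)^2\to0$. Otherwise the mixed terms vanish, and comparing Euler factors gives $|\sum_qA_q(\tilde\chi,\tilde\chi)|\le\mathfrak S$. The main term is then at least
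$$\mathfrak S\sum_{n_1+n_2=N}\big(1-(n_1n_2)^{\beta-1}\big)\gg\mathfrak SH\Delta,$$
with an absolute constant.

For small fixed $\gamma$, (15) shows that the main term exceeds all the errors. This gives some $\kappa<1$. Under (Z) no values are discarded on account of $\tilde\chi$, and every $\gamma<5/24$ is allowed. This gives every $\kappa>19/24$. ∎

## 7. The exponents under GRH

Assume GRH. Let $J\subseteq[x/2,2x]$ have length at most $H\le x/2$, and let $|\lambda|\le1$. For a zero $\rho=\frac12+it$, the first and second derivative tests give
$$\int_Jy^{\rho-1}e(\lambda y)\,dy\ll x^{-1/2}\min\Big(H,\ \frac x{|t|^{1/2}},\ \frac x{\operatorname{dist}(-t,2\pi\lambda J)}\Big).$$
There are $O(L)$ zeros per unit interval. So for $\chi$ of modulus at most $x$, the explicit formula yields
$$\sum_{p\in J}\chi(p)(\log p)e(\lambda p)=1_{\chi=\chi_0}\int_Je(\lambda y)\,dy+O\big(x^{o(1)}(x+|\lambda|H^2)^{1/2}\big).$$

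Fix $\gamma<1/2$, and take $H,P,Q$ as in §6. Write $\alpha=l/q+\lambda$ with $q\le Q$ and $|\lambda|\le1/(qQ)$. Passing to $e(\alpha p)$ through Gauss sums multiplies the error by $O(q^{1/2})$, also in a progression of fixed modulus. The squared error is therefore at most
$$x^{o(1)}(xQ+H^2/Q)\ll Hx^{1-\gamma+o(1)}.\tag{16}$$

For $\theta>1-\gamma$, the evaluation of $\sigma$ in §5.3 now gives (3) and (4) with $U=1_{\mathbb P}$, $E=0$, $u=1$ and $v=0$. Sections 2 and 3 apply to any $\theta\in(1/2,1)$, so (a) and (b) hold for every $\theta>1/2$.

Finally, let $S^*(\alpha)=\mu(q)\phi(q)^{-1}\sum_{n\in I}e(n\lambda)$ on the major arcs of §6, and $S^*=0$ elsewhere. Then $|S-S^*|^2$ is bounded by (16) everywhere. Hence
$$\int_0^1|S^2-(S^*)^2|^2\,d\alpha\ll H^2x^{1-\gamma+o(1)}.$$
As in §6, the $N$-th Fourier coefficient of $(S^*)^2$ is $\gg H$. Parseval's identity leaves at most $x^{1-\gamma+o(1)}$ exceptions, so every $\kappa>1/2$ is admissible. ∎

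## References

[CVZ] M. Caragiu, P. A. Vicol, M. Zaki, *On Conway's subprime function, a covering of ℕ and an unexpected appearance of the golden ratio*, Fibonacci Quart. 55 (2017), 327–331.

[FM] K. Ford, J. Maynard, *On the theory of prime producing sieves*, preprint (2024).

[GM] L. Guth, J. Maynard, *New large value estimates for Dirichlet polynomials*, arXiv:2405.20552.

[Gr] B. Green, *Roth's theorem in the primes*, Ann. of Math. 161 (2005), 1609–1636.

[GT] B. Green, T. Tao, *Restriction theory of the Selberg sieve, with applications*, J. Théor. Nombres Bordeaux 18 (2006), 147–182.

[Hu] M. N. Huxley, *Large values of Dirichlet polynomials III*, Acta Arith. 26 (1975), 435–444.

[IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[MMS] K. Matomäki, J. Maynard, X. Shao, *Vinogradov's theorem with almost equal summands*, Proc. London Math. Soc. 115 (2017), 323–347.

[MV] H. L. Montgomery, R. C. Vaughan, *The exceptional set in Goldbach's problem*, Acta Arith. 27 (1975), 353–370.

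[P] R. Popescu, *Golden-ratio growth of Conway's subprime closure*, arXiv:2609.14188.

[PP] A. Perelli, J. Pintz, *The exceptional set of Goldbach numbers within the set of squares*, arXiv:2610.29470.

[RR] O. Ramaré, I. Z. Ruzsa, *Additive properties of dense subsets of sifted sequences*, J. Théor. Nombres Bordeaux 13 (2001), 559–581.

[Sh] P. Shiu, *A Brun–Titchmarsh theorem for multiplicative functions*, J. Reine Angew. Math. 313 (1980), 161–170.
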